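\documentclass{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\supp}{supp}
\newcommand{\Fbb}{\mathbb{F}}
\newcommand{\Qbb}{\mathbb{Q}}
\newcommand{\Ical}{\mathcal{I}}
\newcommand{\sm}{\setminus}
\newcommand{\se}{\subseteq}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{oque}[thm]{Open Question}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\title{\scshape Minors, duality and tameness of thin sums matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Thin sums matroids carry the idea of representability over to matroids with infinite circuits. Bowler and Carmesin showed that, among tame matroids, the thin sums matroids over a finite field $k$ are those whose finite minors are $k$-representable. We move tameness from the hypothesis to the conclusion. For an arbitrary matroid $M$, we prove that three conditions are equivalent: all countable minors of $M$ are thin sums matroids over $k$; both $M$ and $M^*$ are thin sums matroids over $k$; and $M$ is tame with all its finite minors $k$-representable.

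It is not enough that $M$ itself be a thin sums matroid. We construct a wild matroid that is a thin sums matroid over every field and has a minor that is a thin sums matroid over none. This answers a question of Bowler and Carmesin and one of Afzali and Bowler. We also show that our characterisation by minors fails over every infinite field.
\end{abstract}

\section{Introduction}

The finite matroids representable over a field $k$ form a class that is closed under minors and under duality. The first of these properties is what makes excluded minor theorems possible, beginning with Tutte's theorem that $U_{2,4}$ is the only obstruction to being binary \cite{Tutte}. Ordinary linear dependence never produces an infinite circuit, so for infinite matroids one works instead with the \emph{thin sums matroids} of Bruhn and Diestel \cite{BD}, in which certain infinite linear combinations are allowed.

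The theory of these matroids has so far rested on an extra assumption. A matroid is \emph{tame} if no circuit meets a cocircuit in an infinite set, and \emph{wild} otherwise. Afzali and Bowler \cite{AB} proved that minors and duals of tame thin sums matroids are again thin sums matroids. Bowler and Carmesin then obtained the following excluded minor theorem.

\begin{thm}[\cite{BC}]\label{old}
Let $k$ be a finite field. A tame matroid is a thin sums matroid over $k$ iff all of its finite minors are $k$-representable.
\end{thm}

Much less is known without tameness. There is a wild thin sums matroid over $\Qbb$ whose dual is not a thin sums matroid \cite{BCwild}. Bowler, Carmesin and Postle \cite{BCP} found wild matroids with no $U_{2,4}$ minor that are not binary thin sums matroids, so the assumption cannot simply be erased from Theorem~\ref{old}. It was asked in \cite[Section 3]{BC} whether all binary thin sums matroids are tame, and in \cite{AB} whether the class of all thin sums matroids over a field is closed under minors. As far as we know, both questions have remained open.

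Our main result is a version of Theorem~\ref{old} that applies to all matroids.

\begin{thm}\label{main}
Let $M$ be any matroid and $k$ a finite field. Then the following are equivalent.
\begin{enumerate}
\item $M$ is tame, and all its finite minors are $k$-representable.
\item Every minor of $M$ is a thin sums matroid over $k$.
\item Every countable minor of $M$ is a thin sums matroid over $k$.
\item Both $M$ and $M^*$ are thin sums matroids over $k$.
\item Both $M$ and $M^*$ are minors of thin sums matroids over $k$.
\end{enumerate}
\end{thm}

Here finite matroids count as countable. That (1) implies the other conditions comes from Theorem~\ref{old}; what is new is that each of them forces tameness. Thus tameness, which was introduced as a sufficient condition for good behaviour, is also necessary. Over a finite field, the tame thin sums matroids form the largest class of thin sums matroids that is closed under minors, and also the largest that is closed under duality. Moreover, every matroid outside this class has a countable minor outside it.

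Conditions (2) to (5) cannot be replaced by the condition that $M$ be a thin sums matroid, since both questions above have negative answers.

\begin{thm}\label{example}
There is a countable wild matroid $M$ that is a thin sums matroid over every field, and which has a minor $N$ that is not a thin sums matroid over any field.
\end{thm}

In particular, the class of all thin sums matroids over a field has no characterisation by excluded minors. All finite minors of $N$ are regular, so `countable' cannot be changed to `finite' in (3). The matroid $M$ is obtained from one of the matroids of \cite{BCP} by subdividing edges. Finally, (2) implies (1) only when the field is finite.

\begin{thm}\label{infinite}
For every infinite field $k$ there is a countable wild matroid all of whose minors are thin sums matroids over $k$.
\end{thm}

To prove Theorem~\ref{main}, we first pass from a wild matroid to a minor in which one infinite set is a spanning circuit and a cospanning cocircuit. Ramsey's theorem then shows that, over a finite field, the fundamental cocircuits associated with such a set must be finite. This quickly gives the statements about minors. For the statements about duals we need a second argument, which builds a partition of the ground set by playing the representations of the matroid and of its dual against each other.

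Section 2 collects the tools we need. In Section 3 we reduce the study of wild matroids to the special minors just described, and prove Theorem~\ref{example}. Sections 4 and 5 contain the two halves of the proof of Theorem~\ref{main}. Infinite fields are treated in Section 6, which ends with an open question.

\section{Preliminaries}

\subsection{Basics}

Matroids are as in \cite{axioms}, and we use the independence axioms (I1), (I2), (I3) and (IM) given there. We refer to the elements of the ground set $E=E(M)$ as \emph{edges}. A \emph{scrawl} is a union of circuits. A matroid is \emph{finitary} if its circuits are finite and \emph{cofinitary} if its cocircuits are. The following facts and their duals will be used freely; see \cite{axioms} and \cite[Section 2]{BC}.

\begin{lem}\label{basics}
Let $M$ be a matroid with a base $B$ and a minor $N=M/C\backslash D$.
\begin{enumerate}
\item An edge $f\in B$ is in the fundamental circuit of $e\notin B$ iff $e$ is in the fundamental cocircuit of $f$.
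\item If $B'$ is a base and $B'\sm B$ is finite, then so is $B\sm B'$.
\item If $e$ and $f$ are distinct edges of a circuit $o$, some cocircuit meets $o$ in exactly $\{e,f\}$.
\item A set is a scrawl iff it meets no cocircuit in exactly one edge.
\item If $s$ is a scrawl of $M$ avoiding $D$, then $s\sm C$ is a scrawl of $N$. Every circuit of $N$ has the form $o\sm C$ for a circuit $o$ of $M$ avoiding $D$.
\item For any $Q\se E-e$, either some circuit through $e$ avoids $Q$ or some cocircuit through $e$ is included in $Q+e$.
\end{enumerate}
\end{lem}

By (5) and its dual, minors of tame matroids are tame.

\subsection{Thin sums matroids}

Let $k$ be a field. For $v,w\in k^E$ we write $v\perp w$ if $\supp(v)\cap\supp(w)$ is finite and $\sum_{e}v(e)w(e)=0$.

\begin{dfn}
Fix a subspace of $k^E$, whose elements we call \emph{rows}. A \emph{thin dependence} is a function $v\in k^E$ with $v\perp w$ for every row $w$. Call a subset of $E$ independent if it does not include the support of a nonzero thin dependence. If this defines a matroid, that matroid is a \emph{thin sums matroid over $k$}.
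\end{dfn}

This is the usual definition for a family $(f_e\mid e\in E)$ of functions $A\to k$, with the rows spanned by the functions $e\mapsto f_e(a)$ for $a\in A$. By restricting the rows we see that deletion preserves thin sums matroids. So every minor of a thin sums matroid over $k$ can be written as $M/C$, where $M$ is a thin sums matroid over $k$ and $C$ is independent in $M$.

\begin{thm}[\cite{AB,BD}]\label{known}
Let $k$ be a field.
\begin{enumerate}
\item Every $k$-representable matroid is a thin sums matroid over $k$.
\item If all rows have finite support, then the independent sets above form a cofinitary matroid.
\item Minors and duals of tame thin sums matroids over $k$ are thin sums matroids over $k$.
\end{enumerate}
\end{thm}

\begin{lem}\label{isolate}
Let $I$ be an independent set of a thin sums matroid, and suppose that the support of each row meets $I$ finitely. Then for every $e\in I$ there is a row that is $1$ at $e$ and $0$ on $I-e$.
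\end{lem}

\begin{proof}
The restrictions of the rows to $I$ form a subspace of the space of finitely supported functions on $I$. If it were a proper subspace, a nonzero linear functional would vanish on it. Such a functional is a nonzero thin dependence supported in $I$.
\end{proof}

\subsection{Presentations}

Contraction may destroy the rows, but it keeps the following part of the structure.

\begin{dfn}
A \emph{presentation} of $M$ over $k$ is a subspace $V$ of $k^E$ such that the support of each element of $V$ is a scrawl and each circuit is the support of some element of $V$.
\end{dfn}

\begin{lem}\label{pres}
\begin{enumerate}
\item The thin dependences of a thin sums matroid form a presentation of it.
\item If $V$ presents $M$, then $M/C\backslash D$ is presented by the restrictions to $E\sm(C\cup D)$ of those $v\in V$ that vanish on $D$.
\item A finitary matroid with a presentation over $k$ is $k$-representable.
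\end{enumerate}
In particular, finite minors of thin sums matroids over $k$ are $k$-representable.
\end{lem}

\begin{proof}
For (1), it is clear that each circuit is a support. Suppose that the support $S$ of a thin dependence $v$ meets some cocircuit only in $e$, and let $I$ be a maximal independent subset of $S-e$. Then $I+e$ is independent, and all rows meet $S$ finitely. So by Lemma~\ref{isolate} some row $w$ is $1$ at $e$ and $0$ on $I$. Any $y\in S\sm(I+e)$ lies on a circuit in $I+y$, which forces $w(y)=0$. Hence $\sum_g v(g)w(g)=v(e)\neq0$, a contradiction. Thus $S$ is a scrawl.

Statement (2) follows from Lemma~\ref{basics}(5). For (3), take the images of the unit vectors in the quotient of the space of finitely supported functions by its intersection with $V$.
\end{proof}

Let $V$ present $M$ and let $B$ be a base. For $y\notin B$, the \emph{fundamental vector} $v_y\in V$ has the fundamental circuit of $y$ as its support and satisfies $v_y(y)=1$. No nonzero element of $V$ is supported in $B$. So any $v\in V$ for which $\supp(v)\sm B$ is finite is equal to $\sum_{y\notin B}v(y)v_y$. For other vectors this formula can fail, but we have a local substitute.

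\begin{lem}\label{approx}
Let $v\in V$ and let $F\se E$ be finite. Then $v$ agrees on $F$ with a finite linear combination of the $v_y$ with $y\in\supp(v)\sm B$.
\end{lem}

\begin{proof}
By restricting $M$, we may assume that $E=B\cup\supp(v)$. Among the bases $B'$ with $B'\triangle B$ finite, choose one minimising $|B'\cap F|$, and let $v'_y$ denote its fundamental vectors. For $f\in B'\cap F$, the fundamental cocircuit $b_f$ of $f$ is included in $F$, as otherwise we could exchange $f$ for an edge outside $F$.

Let $u=\sum_{y\in F\sm B'}v(y)v'_y$. Then $v-u$ vanishes on $F\sm B'$. Its support cannot meet $b_f$ only in $f$, so it also vanishes at each $f\in B'\cap F$. Finally $\supp(u)\sm B$ is finite, so $u$ is a finite combination of the $v_y$.
\end{proof}

\section{Wild matroids}

\subsection{Cores}

\begin{dfn}
A \emph{core} of a matroid $N$ is an infinite set $X$ that is both a spanning circuit and a cospanning cocircuit of $N$.
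\end{dfn}

The next reduction is the one used for finite intersections in \cite[Section 3]{BC}.

\begin{lem}\label{core}
Every wild matroid has a minor with a core.
\end{lem}

\begin{proof}
Let $o$ be a circuit and $b$ a cocircuit with $X=o\cap b$ infinite, and let $x\in X$. After contracting $o\sm b$ and deleting $b\sm o$, the set $X$ is a circuit and a cocircuit. Extend $X-x$ to a base and contract the added edges. Then extend $X-x$ to a cobase and delete the added edges. Throughout, $X$ remains a circuit and a cocircuit. The first step makes it spanning, and the second keeps it spanning and makes it cospanning.
\end{proof}

Whenever $X$ is a core of $N$, we put $Y=E(N)\sm X$ and fix some $x\in X$. For every $f\in X$, both $X-f$ and $Y+f$ are bases. For $f\in X-x$, we write $r_f$ for the fundamental cocircuit of $f$ with respect to $X-x$, and $u_f$ for the fundamental circuit of $f$ with respect to $Y+x$. Each of these meets $X$ in exactly $\{x,f\}$. The set $X$ is also a core of $N^*$, and passing to $N^*$ interchanges $r_f$ and $u_f$.

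\begin{lem}\label{notthin}
If $N$ has a core for which all $r_f$ are finite, then $N$ is not a thin sums matroid over any field.
\end{lem}

\begin{proof}
Suppose that it is, and let $w$ be a row. Since $X$ is a circuit, $w$ is nonzero at only finitely many edges of $X$. If $w(y)\ne0$ with $y\in Y$, then $w(f)\neq0$ for some other edge $f$ of the fundamental circuit of $y$ with respect to $X-x$, and then $y\in r_f$. So every row has finite support.

By Lemma~\ref{isolate}, some row $w$ is $1$ at $x$ and $0$ on $Y$. For each $f\in X-x$, the circuit $u_f$ now shows that $w(f)\neq0$. This is impossible, as $X$ is infinite.
\end{proof}

\begin{lem}\label{countable}
If $N$ has a core for which all $r_f$ and all $u_f$ are finite, then $N$ is countable.
\end{lem}

\begin{proof}
As $Y$ contains no loop, the $r_f$ cover $E(N)$. So it is enough to show that $X$ is countable. If it is not, then by the $\Delta$-system lemma there are infinitely many $u_f$ any two of which intersect in the same finite set $R$. We have $x\in R\se Y+x$, so $R$ is independent. Hence there is a finite $X_0\se X-x$ such that $((X-x)\sm X_0)\cup R$ is a base.

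Let $b$ be the fundamental cocircuit of $x$ with respect to this base. Every edge outside $\bigcup_{f\in X_0}r_f$ is spanned by $(X-x)\sm X_0$, and so is not in $b$. Thus $b$ is finite, and it misses $u_f\sm R$ for one of the chosen $u_f$. But then $b\cap u_f=b\cap R=\{x\}$, a contradiction.
\end{proof}

\subsection{A wild binary thin sums matroid}

Let $G$ be the graph with vertices $p_i,q_i$ for $i\geq0$ and $m_i$ for $i\geq1$, whose edges are $x=p_0q_0$ and, for $i\geq1$,
\[
a_i=p_{i-1}p_i,\quad a'_i=q_{i-1}q_i,\quad c_i=p_{i-1}m_i,\quad c'_i=m_iq_i,\quad d_i=q_{i-1}p_i\,.
\]
We call the rays $p_0p_1\dots$ and $q_0q_1\dots$ the \emph{rails}, and call a set of edges \emph{straight} if it includes a tail of each rail. We regard sets of edges as spanning subgraphs. Let $\Ical$ be the set of forests that include no straight double ray. So a forest is in $\Ical$ iff either it is not straight or its two tails of rails lie in different components.

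For the graph in which the $m_i$ are suppressed, matroids of this kind were constructed in \cite{BCP}. We check the axioms directly.

\begin{lem}
$\Ical$ is the set of independent sets of a matroid $M$.
\end{lem}

\begin{proof}
(I1) and (I2) are clear. In a straight forest, any component that includes no tail of a rail is finite. It follows that the maximal elements of $\Ical$ are the spanning trees that are not straight and the straight elements of $\Ical$ with exactly two components.

For (I3), let $I'$ be maximal and $I$ not. If $I$ is straight then it has a finite component. Some edge of $I'$ leaves that component, and we may add it to $I$. If $I$ is not straight, we may add any edge of $I'$ that joins two components of $I$. Suppose there is no such edge. As $I$ is disconnected, $I'$ must be straight, and its two components have the same vertex sets as those of $I$. For large $i$, one of these contains $p_{i-1}$ and $p_i$ and the other contains $q_{i-1}$ and $q_i$. The edge $a_i$ is the only path in $G$ that joins the first pair and avoids the second, and similarly for $a'_i$. So $I$ is straight, a contradiction.

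For (IM), let $I\in\Ical$ and $I\se Z$. Extend $I$ to a maximal forest $T\se Z$. If $T\in\Ical$ we are done. Otherwise $T$ includes a straight double ray, which has an edge $e\notin I$. Then $T-e\in\Ical$, and any further edge of $Z$ either closes a cycle or reconnects the two tails.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{example}]
The circuits of $M$ are the finite cycles and the straight double rays. Let $k$ be a field and orient $G$. For each vertex $z$, let $\rho_z$ be $1$ on the edges entering $z$, $-1$ on those leaving $z$, and $0$ elsewhere. Let the rows be spanned by the $\rho_z$ together with $\rho=\sum_i\rho_{m_i}$. The thin dependences are then the flows that are conserved at every vertex and use only finitely many $c_i$.

Every circuit carries such a flow. Conversely, the support of a nonzero such flow has no vertex of degree $1$, so it includes a cycle or a double ray. In the latter case, for large $i$ the two tails of the double ray pass disjointly from $\{p_{i-1},q_{i-1}\}$ to $\{p_i,q_i\}$ without using $c_i$. They must therefore use $a_i$ and $a'_i$, so the double ray is straight. Hence $M$ is a thin sums matroid over $k$.

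The set $X=\{x\}\cup\{a_i,a'_i\mid i\geq1\}$ is a straight double ray. Its complement consists of two disjoint rays that together contain all vertices, and every edge of $X$ joins these two rays. So $(E\sm X)+x$ is a base, in which $x$ has fundamental cocircuit $X$. Thus $M$ is wild.

Now let $C=\{c'_i\mid i\geq1\}$ and $N=M/C$. The set $C\cup(X-x)$ is also a base of $M$, so $X$ is a core of $N$. With respect to this base, the fundamental circuits of $c_i$ and $d_i$ contain no $a_j$ or $a'_j$ with $j<i$. So all $r_f$ are finite, and Lemma~\ref{notthin} applies to $N$.
\end{proof}

\section{Minors}

In this section and the next, $k$ is a finite field. Our aim here is to show that (3) implies (1) in Theorem~\ref{main}. We begin with a standard consequence of Ramsey's theorem; compare the results on unavoidable submatrices in \cite{DOOV}.

\begin{lem}\label{ramsey}
Let $(a_i\mid i\in I)$ be an infinite family of distinct functions $T\to k$. Then there are distinct $i_1,i_2,\ldots\in I$, distinct $t_1,t_2,\ldots\in T$ and $\alpha,\beta,\gamma\in k$ with $\alpha\neq\beta$ such that
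\[
a_{i_m}(t_n)=\begin{cases}\alpha&\text{if }n<m,\\ \beta&\text{if }n=m,\\ \gamma&\text{if }n>m.\end{cases}
\]
\end{lem}

\begin{proof}
Let $I_0=I$. Given an infinite set $I_{n-1}$, pick a point $t_n$ at which the $a_i$ with $i\in I_{n-1}$ do not all agree. Pick an infinite $I_n\se I_{n-1}$ on which $a_i(t_n)$ has a constant value $\alpha_n$, and pick $i_n\in I_{n-1}$ with $a_{i_n}(t_n)\neq\alpha_n$. The $i_n$ are distinct, and so are the $t_n$. Now colour each pair $m<n$ by $(\alpha_m,a_{i_m}(t_m),a_{i_m}(t_n))$ and pass to an infinite monochromatic subsequence.
\end{proof}

A cocircuit need not be the support of a row. However, part of it behaves as if it were.

\begin{lem}\label{sparse}
Let $M$ be a thin sums matroid over $k$, let $B$ be a base, and suppose that the fundamental cocircuit $b$ of $g\in B$ is infinite. Then there is an infinite $A\se b-g$ such that each thin dependence supported in $B\cup A$ is nonzero at only finitely many edges of $A$.
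\end{lem}

\begin{proof}
Let $B'=B\cap\bigcup_{y\in b-g}\supp(v_y)$, so that $g\in B'$. Suppose first that the support of each row meets $B'$ finitely. By Lemma~\ref{isolate}, some row $w$ is $1$ at $g$ and $0$ on $B'-g$. For $y\in b-g$ we have $v_y\perp w$, so $w(y)=-v_y(g)\neq0$. Thus we may take $A=b-g$.

Otherwise there is a row $w$ for which $T=\supp(w)\cap B'$ is infinite. Every thin dependence has finite support in $T$. As the supports of the $v_y$ with $y\in b-g$ cover $T$, these vectors have infinitely many different restrictions to $T$. Lemma~\ref{ramsey} gives $y_1,y_2,\ldots\in b-g$ and $t_1,t_2,\ldots\in T$ such that $v_{y_m}(t_n)$ follows the pattern stated there. Let $A=\{y_2,y_4,\ldots\}$. For even $n$, the equation
\[
v(t_{n-1})-v(t_n)=(\alpha-\beta)\,v(y_n)
\]
holds whenever $v=v_y$ with $y\in A$. By Lemma~\ref{approx}, it therefore holds for every thin dependence $v$ supported in $B\cup A$. The left hand side is zero for large $n$, and so $v(y_n)$ is too.
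\end{proof}

The next proposition is the key step. The configuration that it rules out is a linear analogue of the Bean graph, Higgs's obstruction to the existence of algebraic cycle matroids \cite{Higgs}.

\begin{prop}\label{key}
Let $M$ be a thin sums matroid over $k$, let $C$ be independent in $M$, and let $X$ be a spanning circuit of $M/C$. Suppose that any two edges outside $C\cup X$ form an independent set of $M/C$. Then for $x\in X$, all fundamental cocircuits of the base $B=C\cup(X-x)$ of $M$ are finite.
\end{prop}

\begin{proof}
Suppose that the fundamental cocircuit of $g\in B$ is infinite, and take $A$ as in Lemma~\ref{sparse}. We may assume that $x\notin A$. Let $s=v_x$, which is nonzero on all of $X$. For $y\in A$ let $a_y=v_y/v_y(g)$, so that $a_y(g)=1$ and $a_y(x)=0$.

Distinct $a_y$ and $a_{y'}$ cannot agree on $X$, since their difference would then show that $\{y,y'\}$ is dependent in $M/C$. So we may apply Lemma~\ref{ramsey} to the functions $h\mapsto a_y(h)/s(h)$ on $X$. We get $y_1,y_2,\ldots\in A$ and $g_1,g_2,\ldots\in X$ such that, writing $a_m$ for $a_{y_m}$, the quotient $a_m(g_n)/s(g_n)$ is $\alpha$, $\beta$ or $\gamma$ according as $n<m$, $n=m$ or $n>m$. As $\alpha\neq\beta$, no $g_n$ is equal to $x$ or $g$.

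We claim that
\[
Z=\bigl(B\sm\{g,g_2,g_3,\ldots\}\bigr)\cup\{y_1,y_2,\ldots\}
\]
is spanning. The vector $a_n-a_{n+1}$ is supported in $Z+g_n+g_{n+1}$. It is nonzero at $g_n$, and it is nonzero at $g_{n+1}$ iff $\gamma\neq\beta$. If $\gamma=\beta$, this shows at once that $Z$ spans every $g_n$. If $\gamma\neq\beta$, the same follows by induction, since $g_1\in Z$. So $Z$ spans $B-g$. The vector $a_1$ now shows that $Z$ spans $g$, which proves the claim.

Let $u$ be any thin dependence supported in $Z+x+g$. Then $u-u(x)s$ is supported in $B\cup A$. By the choice of $A$, it is a finite sum $\sum_m\lambda_ma_m$. Put $\Lambda=\sum_m\lambda_m$. Evaluating at $g$, and at $g_n$ for large $n$, we obtain
\[
u(g)=u(x)s(g)+\Lambda\qquad\text{and}\qquad 0=u(x)+\gamma\Lambda\,.
\]
Since $Z$ spans $g$, we can choose $u$ with $u(g)=1$ and $u(x)=0$, which gives $\gamma=0$. Since $Z$ spans $x$, we can also choose $u$ with $u(x)=1$. The second equation then reads $0=1$.
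\end{proof}

\begin{cor}\label{rfinite}
Let $N$ be a matroid with a core. Suppose either that $N$ is a minor of a thin sums matroid over $k$, or that all countable minors of $N$ are thin sums matroids over $k$. Then all $r_f$ are finite.
\end{cor}

\begin{proof}
The first case is immediate from Proposition~\ref{key}, because $Y$ is independent. In the second case, suppose that $r_g$ is infinite and choose a countably infinite $Y'\se r_g\cap Y$. Each pair of edges of $Y'$ extends to a base by edges of $X-x$, and this base omits only finitely many edges of $X$. Let $X'\se X$ be a countable set containing $x$, $g$ and all the edges omitted in this way.

Let $N'=N/(X\sm X')\backslash(Y\sm Y')$. Then $X'$ is a spanning circuit of $N'$, any two edges of $Y'$ form an independent set, and the fundamental cocircuit of $g$ with respect to $X'-x$ includes $Y'$. As $N'$ is countable, it is a thin sums matroid over $k$. This contradicts Proposition~\ref{key} with $C=\emptyset$.
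\end{proof}

\begin{thm}\label{minors}
If all countable minors of $M$ are thin sums matroids over $k$, then $M$ is tame.
\end{thm}

\begin{proof}
By Corollary~\ref{rfinite} and Lemma~\ref{notthin}, no countable minor of $M$ has a core. So all countable minors of $M$ are tame, by Lemma~\ref{core}. By Theorem~\ref{known}(3), all countable minors of $M^*$ are also thin sums matroids over $k$.

Suppose that $M$ is wild, and let $N$ be a minor with a core. Applying Corollary~\ref{rfinite} to $N$ and to $N^*$, we see that all $r_f$ and all $u_f$ are finite. Then $N$ is countable by Lemma~\ref{countable}, a contradiction.
\end{proof}

Together with Theorem~\ref{old}, this gives a statement in which thin sums do not appear.

\begin{cor}
If $M$ is wild and all its finite minors are representable over the finite field $k$, then $M$ has a countable wild minor.\qed
\end{cor}

\section{Duality}

\begin{thm}\label{duality}
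If both $M$ and $M^*$ are minors of thin sums matroids over $k$, then $M$ is tame.
\end{thm}

Suppose not, and let $N$ be a minor of $M$ with a core $X$. By Corollary~\ref{rfinite}, applied to $N$ and to $N^*$, all $r_f$ and $u_f$ are finite. So $N$ is countable by Lemma~\ref{countable}. We shall build a set $Q$ for which neither alternative of Lemma~\ref{basics}(6) holds at $x$.

Everything we define or prove for $N$ has a dual version for $N^*$. We do not assume any relationship between the representations used on the two sides.

\subsection{Limits of thin dependences}

Write $N=M_1/C$, where $M_1$ is a thin sums matroid over $k$ and $C$ is independent. Let $V$ be the space of thin dependences of $M_1$. Let $v_y$, for $y\in Y+x$, be the fundamental vectors of the base $B=C\cup(X-x)$. By Proposition~\ref{key}, each of the equations
\[
v(g)=\sum_{y\in Y+x}v(y)v_y(g)\qquad(g\in B)
\]
has only finitely many terms. Let $\bar V\se k^{E(M_1)}$ be their solution space. It is compact in the product topology, and it includes $V$ by Lemma~\ref{approx}. By Theorem~\ref{known}(2) and Lemma~\ref{pres}, it presents a cofinitary matroid $\bar M_1$. The set $B$ is a base of $\bar M_1$, with the same fundamental vectors $v_y$. Let $\bar N=\bar M_1/C$.

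For $v\in\bar V$ put $[v]=\supp(v)\cap E(N)$, and call $v$ \emph{finite} if $[v]$ is finite. We note two facts.
\begin{itemize}
\item[(F1)] Every finite $v\in\bar V$ lies in $V$.
\item[(F2)] On any given finite set, every $v\in\bar V$ agrees with a finite vector.
\end{itemize}
Indeed, a finite vector is a finite combination of the $v_y$. For (F2), first apply Lemma~\ref{approx} in $\bar M_1$ to replace $v$ by an element of $V$. Then apply it in $M_1$ to the base $C\cup Y+x$, whose fundamental vectors are finite because the $u_f$ are.

For $f\in X-x$, let $\hat u_f\in V$ satisfy $[\hat u_f]=u_f$ and $\hat u_f(x)=1$. As $E(N)$ is countable and $k$ is finite, we can pick distinct $f_1,f_2,\ldots\in X-x$ such that the $\hat u_{f_n}$ converge pointwise on $E(N)$. Passing to a subsequence, we may assume that the dual statement holds for the same edges $f_n$.

Let $Z_n=[\hat u_{f_{n+1}}-\hat u_{f_n}]$. This is a finite scrawl of $N$ with $f_n,f_{n+1}\in Z_n\se Y+f_n+f_{n+1}$. Since $Y+f_n$ is a base, $Z_n$ is a circuit of $N$. By convergence, each edge lies in only finitely many $Z_n$.

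By compactness, the limit of the $\hat u_{f_n}$ on $E(N)$ is the restriction of an element of $\bar V$. It is $1$ at $x$, so its support includes a circuit $S$ of $\bar N$. We have
\[
S\se Y+x\qquad\text{and}\qquad S\se u_{f_1}\cup\bigcup_nZ_n\,.
\]
Take $t\in\bar V$ with $[t]=S$. Since $C\cup Y+x$ is independent in $M_1$, we have $t\notin V$. So there is a row $w$ of $M_1$ for which $t\perp w$ fails. The subspace
\[
J=\{v\in\bar V\mid v\perp w\}
\]
includes $V$, and hence contains all finite vectors, but it does not contain $t$.

The set of edges at which both $w$ and some element of $\bar V$ are nonzero is $\bigcup_y(\supp(w)\cap\supp(v_y))$, which is countable. Enumerate it, and let $\psi_n(v)$ be the sum of $w(e)v(e)$ over the first $n$ of its edges (over all of them, if there are fewer). Each $\psi_n$ is a continuous linear functional, and for $v\in\bar V$
\begin{equation}\label{J}
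v\in J\iff\psi_n(v)=0\text{ for all large }n.
\end{equation}

\subsection{Positions}

A \emph{position} is a pair $(P,Q)$ of disjoint finite subsets of $E(N)-x$. Given a position, we write $N_0=N/P\backslash Q$ and $\bar N_0=\bar N/P\backslash Q$. By Lemma~\ref{pres}(2), these matroids are presented by the restrictions of those elements of $V$ and of $\bar V$, respectively, that vanish on $Q$. So every circuit of $N_0$ is a scrawl of $\bar N_0$, and by (F1) the two matroids have the same finite circuits.

Two edges of $N_0$ are \emph{linked} if they are equal or lie on a common finite circuit of $N_0$. This is an equivalence relation, since the union of two intersecting finite circuits is a finite connected matroid.

\begin{lem}\label{link}
Two distinct edges are linked iff they lie on a common finite cocircuit of $N_0$. Any two edges of a circuit of $\bar N_0$ are linked.
\end{lem}

\begin{proof}
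Let $e$ and $e'$ be distinct edges of a circuit $o$ of $\bar N_0$. There is a cocircuit $b$ of $\bar N_0$ with $o\cap b=\{e,e'\}$, and $b$ is finite as $\bar N_0$ is cofinitary. No circuit of $N_0$ meets $b$ exactly once, so $b$ includes a cocircuit $b'$ of $N_0$ through $e$. Take $v\in\bar V$ vanishing on $Q$ with $[v]\sm P=o$. By (F2), some finite vector agrees with $v$ on $b\cup Q$. By (F1), this gives a scrawl of $N_0$ that meets $b$ in exactly $\{e,e'\}$. Hence $e'\in b'$.

So any two edges of a circuit of $\bar N_0$, and in particular of a finite circuit of $N_0$, lie on a finite cocircuit of $N_0$. Dually, any two edges of a finite cocircuit of $N_0$ are linked. Both statements follow.
\end{proof}

\begin{lem}\label{far}
In any position, all but finitely many edges of $S\cup\{f_1,f_2,\ldots\}$ are linked to one another.
\end{lem}

\begin{proof}
It suffices to show that $Z_n$ is a circuit of $N_0$ for all large $n$, because $Z_n$ and $Z_{n+1}$ share $f_{n+1}$. For large $n$, the set $Z_n$ avoids $P\cup Q$ and so is a scrawl of $N_0$. If it is not a circuit, there is $z_n\in V$ such that $[z_n]\sm P$ is a nonempty proper subset of $Z_n$.

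Suppose that this happens for infinitely many $n$. We may assume that the corresponding $z_n$ all agree on $P$. Since each edge is in only finitely many $Z_n$, they converge on $E(N)$ to a function supported in $P$. By compactness and (F1), this is the restriction of some $z\in V$. Then $[z_n-z]$ is a nonempty scrawl of $N$ properly included in the circuit $Z_n$, a contradiction.
\end{proof}

A position is \emph{good} if $x$ is linked to all but finitely many $f_n$. By Lemma~\ref{link}, a position $(P,Q)$ is good for $N$ iff $(Q,P)$ is good for $N^*$. The position $(\emptyset,\emptyset)$ is good, as the circuits $u_{f_n}$ show.

\begin{lem}\label{step}
Let $(P,Q)$ be a good position and $m$ a natural number. Then there are a good position $(P,Q')$ with $Q\se Q'$ and a number $n\geq m$ such that $\psi_n(v')\neq0$ for every $v'\in V$ that is $1$ at $x$ and $0$ on $Q'$.
\end{lem}

\begin{proof}
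Call $v\in\bar V\sm J$ \emph{useful} if it vanishes on $Q$, the set $[v]\sm P$ is a circuit of $\bar N_0$, and $[v]\sm S$ is finite. A useful vector is not finite, so its circuit contains infinitely many edges of $S$.

First we find a useful vector. By (F2), some finite $z$ agrees with $t$ on $Q$. Let $L$ be the space of those $v\in\bar V$ that vanish on $Q$ and satisfy $[v]\se S\cup[z]\cup P$. Since $S$ is a circuit of $\bar N$, an element of $L$ is determined by its values on $[z]\cup P$ and at one edge of $S$. So $L$ is finite, and it contains $t-z\notin J$. Choose $t_1\in L\sm J$ with $o_1=[t_1]\sm P$ minimal. This is a nonempty scrawl of $\bar N_0$, so it includes a circuit $[t']\sm P$ with $t'\in L$. If the inclusion were proper then $t'\in J$, and subtracting a suitable multiple of $t'$ from $t_1$ would contradict minimality. So $t_1$ is useful.

Next we find a useful $v$ with $v(x)=1$. If $x\in o_1$, a multiple of $t_1$ will do. Otherwise, by goodness and Lemma~\ref{far}, some finite circuit $o$ of $\bar N_0$ contains $x$ and meets $o_1$. Take a circuit $o'$ of $\bar N_0/o_1$ with $x\in o'\se o\sm o_1$, and extend it by edges of $o_1$ to a circuit $o_2$ of $\bar N_0$. As $o_2$ is not a proper subset of $o$, it contains an edge $g\in o_1$. Let $t_2\in\bar V$ vanish on $Q$ and satisfy $[t_2]\sm P=o_2$ and $t_2(x)=1$. Put
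\[
t_3=t_2-\frac{t_2(g)}{t_1(g)}\,t_1\,.
\]
Then $t_3(x)=1$, and $[t_3]\sm P$ is a scrawl included in $(o_1-g)\cup o'$. The set $(o_1-g)\cup(o'-x)$ is independent in $\bar N_0$, so this scrawl is a circuit. Since $t_1\notin J$, at least one of $t_2$ and $t_3$ is not in $J$. That one is useful, and we call it $v$.

Let $U=E(N)\sm([v]\cup P)$, so that $Q\se U$. Suppose that $v'\in\bar V$ is $1$ at $x$ and $0$ on $U$. Then $[v'-v]\sm P$ is a scrawl of $\bar N_0$ properly included in the circuit $[v]\sm P$, so $[v'-v]\se P$. There are only finitely many such differences $v'-v$, and they all lie in $J$. By \eqref{J}, we can choose $n\geq m$ such that $\psi_n$ vanishes on all of them and $\psi_n(v)\neq0$.

Thus every element of the compact set
\[
\{v'\in\bar V\mid v'(x)=1\text{ and }\psi_n(v')=0\}
\]
is nonzero somewhere on $U$. So there is a finite $Q'$ with $Q\se Q'\se U$ such that each of its elements is nonzero somewhere on $Q'$.

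It remains to check that $(P,Q')$ is good. The set $[v]\sm P$ is a circuit of $\bar N/P\backslash Q'$ containing $x$ and infinitely many edges of $S$. So this follows from Lemmas \ref{link} and~\ref{far}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{duality}]
Start from $(\emptyset,\emptyset)$. For $m=1,2,\ldots$ in turn, enlarge the second set of the current position by Lemma~\ref{step}, and then enlarge the first set by the dual of that lemma. In the limit we obtain disjoint sets $P_\infty,Q_\infty\se E(N)-x$.

If a circuit of $N$ through $x$ avoided $Q_\infty$, some $v\in V$ would be $1$ at $x$ and $0$ on $Q_\infty$. By construction we would have $\psi_n(v)\neq0$ for infinitely many $n$, which contradicts \eqref{J} as $V\se J$. Dually, no cocircuit of $N$ through $x$ avoids $P_\infty$, and so none is included in $Q_\infty+x$. This contradicts Lemma~\ref{basics}(6).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
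Condition (1) is inherited by minors and duals, so by Theorem~\ref{old} it implies (2) and (4). Trivially (2) implies (3) and (4) implies (5). Each of (3) and (5) implies that the finite minors of $M$ are $k$-representable, by Lemma~\ref{pres}. Each also implies that $M$ is tame, by Theorems \ref{minors} and~\ref{duality} respectively.
\end{proof}

\section{Infinite fields}

For a matroid $L$ with at least two circuits, let $L^+$ be the matroid whose dependent sets are the sets including two distinct circuits of $L$. Its bases are the sets $B+e$, where $B$ is a base of $L$ and $e\notin B$. Bowler and Carmesin \cite[Section 3]{BCwild} showed that $L^+$ is wild if $L$ has a base $B$ and a circuit $o$ with $o\sm B$ infinite. The matroid below is a small variant of their example over $\Qbb$ \cite[Section 5]{BCwild}; the new point is that all its minors are thin sums matroids.

\begin{proof}[Proof of Theorem~\ref{infinite}]
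Let $E=\{y_n,e_n\mid n\geq1\}$. Let $L$ be the cofinitary thin sums matroid whose thin dependences are the solutions of the equations $v(e_n)=v(y_1)+\dots+v(y_n)$. Its circuits are
\[
o_{mn}=\{y_m,e_m,\ldots,e_{n-1},y_n\}\quad(m<n)\qquad\text{and}\qquad o_m=\{y_m,e_m,e_{m+1},\ldots\}.
\]
The corresponding vectors are $1$ at $y_m$ and on the edges $e_j$ involved, and for $o_{mn}$ the value at $y_n$ is $-1$. The edges $y_n$ form a base, so $M=L^+$ is wild.

Choose distinct nonzero $\gamma_1,\gamma_2,\ldots\in k$, and let $w$ be $\gamma_n$ at $y_n$ and $0$ at each $e_n$. Adjoin $w$ to the rows of $L$. The product of $w$ with a circuit vector of $L$ is well defined, and equals $\gamma_m-\gamma_n$ or $\gamma_m$, so it is nonzero. Hence no single circuit of $L$ supports a nonzero thin dependence for the enlarged space of rows, but any union of two distinct circuits does. The support of any such dependence is a scrawl of $L$. It follows that the enlarged space of rows defines $M$.

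It remains to show that $M/C$ is a thin sums matroid over $k$ for every independent set $C$ of $M$. There are three cases.

If $C$ includes a circuit of $L$, then it includes exactly one, and so $M/C=L/C$. This is a thin sums matroid by Theorem~\ref{known}(3).

Suppose next that $C$ contains infinitely many $y_n$. If $Z\cup C$ includes $o_m$, then it includes $o_{mn}$ for infinitely many $n$. So if $Z\cup C$ includes two distinct circuits of $L$, it includes two distinct finite ones. Thus $M/C$ is finitary. It is then a thin sums matroid by Lemma~\ref{pres} and Theorem~\ref{known}(1).

Finally, suppose that $C$ is independent in $L$ and contains only finitely many $y_n$. Then every row of $M$ has finite support in $C$. By Lemma~\ref{isolate}, for each $c\in C$ there is a row $\rho_c$ of $L$, necessarily of finite support, that is $1$ at $c$ and $0$ on $C-c$. For each row $\rho$ of $M$, the row $\rho'=\rho-\sum_{c\in C}\rho(c)\rho_c$ vanishes on $C$. We take the restrictions of the $\rho'$ as rows on $E\sm C$.

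Every thin dependence of $M$ restricts to a thin dependence for these rows. Conversely, any thin dependence $v$ for these rows extends to one of $M$, by setting $v(c)=-\sum_{e\notin C}\rho_c(e)v(e)$ for $c\in C$. By Lemma~\ref{pres}(2), these rows define $M/C$.
\end{proof}

We do not know whether Theorem~\ref{duality} also depends on the field being finite.

\begin{oque}
Let $k$ be an infinite field, and suppose that both $M$ and $M^*$ are thin sums matroids over $k$. Must $M$ be tame?
\end{oque}

\end{document}
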